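# Sharp limits on the resonant wave interaction approximation in steady states of idealized 2D internal wave fields

Claude

*Autonomous unpublished manuscript*

## Abstract

The resonant wave interaction approximation attributes the energy transfer in a weak internal wave field to triads whose frequencies nearly sum to zero. Bel and Tziperman found it to be violated in 2D simulations. They left open whether it is recovered at weaker nonlinearity or in a larger domain, and how many near-resonant triads a grid must contain. We answer these questions rigorously for steady states of the full, randomly forced 2D Boussinesq equations, in the regime where the damping rate $\nu$ exceeds the advection rate. For a periodic cell of size $L$ and generic shape there are two sharp thresholds. The energy transfer to a given mode is resonant, and equals the kinetic collision integral, if $\nu L^2\to\infty$. The approximation fails for that mode if $\nu L^2\to0$. For the energy flux across a wavenumber circle, the corresponding parameter is $\nu L^4$. The approximation can therefore fail at a typical wavevector while giving the correct flux. For the box and forced wavevectors used by Bel and Tziperman, we prove that non-resonant transfer and the failure of the slow-amplitude condition persist at arbitrarily weak nonlinearity.

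## 1. Introduction

The resonant wave interaction approximation (RWIA) keeps only those wave triads whose wavevectors and frequencies both sum to zero. It leads to the kinetic equation of weak wave turbulence (Hasselmann, 1962; Nazarenko, 2011) and underlies much of the theory of oceanic internal waves (McComas and Bretherton, 1977). For 2D internal waves, the interaction coefficients and the kinetic equation were derived formally by Ripa (1981), Caillol and Zeitlin (2000) and Shavit et al. (2024). Labarre and Shavit (2026) compared the predicted spectrum with simulations. Xiang (2026) proved local well-posedness of the kinetic equation with an angular cut-off, taking that equation as given.

Bel and Tziperman (2022, hereafter BT) tested the RWIA directly. They computed the time-averaged transfer by every triad containing each of three chosen wavevectors in forced 2D simulations. Some of the strongest interactions were non-resonant, and the wave amplitudes did not vary slowly. BT could not identify a weaker nonlinearity at which resonances dominate, and could not take the large-domain limit. They also noted that the number of near-resonant triads needed on a finite grid is not known.

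The usual criterion for that last question requires the broadening of the resonances to exceed the frequency spacing of the modes, which is of order $1/L$ (L'vov and Nazarenko, 2010). Germain and Zhu (2024) argued heuristically, for four-wave systems, that an unbounded number of near-resonances should suffice. Rigorous results are most complete for the cubic Schrödinger equation (Buckmaster et al., 2021; Deng and Hani, 2023), including its damped and driven version (Dymov and Kuksin, 2021; Grande and Hani, 2024). They use the quadratic dispersion relation, and in two dimensions they reach widths of about $L^{-2}$. We know of no earlier rigorous validity criterion for internal waves.

Here we prove such a criterion, with both a validity and a failure statement, for the untruncated nonlinear equations. No closure, slow-amplitude assumption or angular cut-off is used. The main step is to show that sums over near-resonant triads converge all the way down to the mean spacing of the frequency mismatches, which is $L^{-2}$ for one mode and $L^{-4}$ for the flux.

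The proof adapts several known techniques. Averaging over the shape of a lattice is a classical device for studying values of functions at integer points (Sarnak, 1997; Athreya and Margulis, 2018; Kelmer and Yu, 2020). Our variance estimate uses the orthogonality argument of Hörmander (1973). Combining a random expansion with an energy estimate follows the strategy of Deng et al. (2022) for surface waves.

## 2. Details of the model

We set the buoyancy frequency to one and neglect rotation. Let $(u,w)=(\psi_z,-\psi_x)$ be the velocity, $\zeta=\Delta\psi$ the vorticity and $b$ the buoyancy perturbation. With $\{f,h\}=f_xh_z-f_zh_x$, the equations are

$$
\begin{aligned}
\zeta_t+b_x+\nu(1-\Delta)\zeta&=\epsilon\{\psi,\zeta\}+f^\zeta,\\
b_t-\psi_x+\nu(1-\Delta)b&=\epsilon\{\psi,b\}+f^b .
\end{aligned}\tag{1}
$$

The forcing is white in time and is specified in Section 3.1. All fields have zero mean and are doubly periodic, with wavevectors in

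$$L^{-1}g\,\mathbb Z^2,\qquad g\in G=SL_2(\mathbb R),\quad L\ge1 .$$

The matrix $g$ describes the aspect ratio, tilt and skew of the periodic cell. A *generic* cell is one in which $g$ is drawn from a fixed smooth, compactly supported probability density with respect to Haar measure. This density may be concentrated as close as one likes to any given rectangular box. We write $\mathbb P$ and $\mathbb E$ for probability and expectation over $g$.

A *steady state* is a stationary probability measure of (1) for a given cell, and $\langle\cdot\rangle$ denotes its average. Well-posedness and the existence of steady states are standard, as for the 2D Navier–Stokes equations (Kuksin and Shirikyan, 2012; see Földes et al., 2015, for the Boussinesq system). Our results hold for every steady state. Applied to ergodic ones, they describe the long-time averages measured in simulations.

Throughout, we fix an arbitrarily small $\eta>0$ and assume

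$$0<\nu\le1,\qquad 0<\mu:=\epsilon/\nu\le(\nu/L)^\eta. \tag{2}$$

The Reynolds number $\mu$ is thus small by an arbitrarily weak power. Constants $C,c$, and those implied by $\lesssim$, do not depend on $\epsilon,\nu,L$ or the steady state.

## 3. Testing the resonant-interaction approximation in a steady state

We first write the energy equation (Section 3.1) and state the results (Section 3.2). We then explain them by examining one triad (Section 3.3), the sum over triads (Section 3.4) and the box used by BT (Section 3.5).

### 3.1 The energy equation in terms of wave amplitudes

A mode is a pair $\alpha=(a,\mathbf k)$ with $a=\pm1$ and $\mathbf k\ne0$. We write $-\alpha=(a,-\mathbf k)$ and define

$$A_\alpha=\tfrac12\left(\zeta_{\mathbf k}/|\mathbf k|+ab_{\mathbf k}\right),\qquad s_\alpha=a|\mathbf k|,\qquad \omega_\alpha=k_x/s_\alpha,\qquad\gamma_\alpha=1+|\mathbf k|^2 .$$

Then $\bar A_\alpha=A_{-\alpha}$, and the mean energy density is $\sum|A_\alpha|^2$. A *triad* is an ordered triple of modes with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. Equation (1) becomes (Appendix A)

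$$dA_1=\Big[-(i\omega_1+\nu\gamma_1)A_1+\frac\epsilon2\sum_{2,3}M_1\bar A_2\bar A_3\Big]dt+\frac{\sqrt{2\nu\gamma_1n_1}}{L}\,d\beta_1, \tag{3}$$

$$M_1=\frac{(\mathbf k_2\times\mathbf k_3)(s_1+s_2+s_3)(s_3-s_2)}{2|\mathbf k_1||\mathbf k_2||\mathbf k_3|},\qquad |M_1|\le2|\mathbf k_1| .$$

The coefficients $M_2,M_3$ are obtained by cyclic permutation.

The last term in (3) defines the forcing. The $\beta_\alpha$ are complex Brownian motions with $\langle|\beta_\alpha(t)|^2\rangle=|t|$, independent except that $\beta_{-\alpha}=\bar\beta_\alpha$. The spectrum $n_\alpha=n(a,\mathbf k)\ge0$ is a fixed continuous function, even in $\mathbf k$ and compactly supported in $\mathbf k\ne0$. A mode is *forced* if $n_\alpha>0$.

In a steady state the energy balance is

$$2\nu\gamma_1\left(\langle|A_1|^2\rangle-n_1L^{-2}\right)=\sum_{2,3}T_{123},\qquad T_{123}=\epsilon M_1\operatorname{Re}\langle A_1A_2A_3\rangle. \tag{4}$$

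Here $T_{123}$ is the interaction term examined by BT. For each triad put

$$\Omega=\omega_1+\omega_2+\omega_3,\qquad\Gamma=\gamma_1+\gamma_2+\gamma_3,\qquad Q=M_1n_2n_3+M_2n_3n_1+M_3n_1n_2 .$$

We consider two families of triads, labeled by their dimension $d$, each with a weight $W$.

* **One mode ($d=2$).** Fix $a_1$ and $\mathbf k_1=g\boldsymbol\xi_L$, where $\boldsymbol\xi_L\in L^{-1}\mathbb Z^2$ tends to some $\boldsymbol\xi\neq0$. Take all triads with this first member, and set $W=M_1Q$.
* **The flux ($d=4$).** Fix $\kappa>0$. Take all triads with $|\mathbf k_1|\le\kappa$, and set $W=\mathbf 1_{|\mathbf k_1|\le\kappa}M_1Q$.

Summing over the family, define the net transfer, the absolute transfer, and the absolute transfer within a distance $\sigma$ of resonance:

$$\mathcal G=\frac{L^{4-d}}{\epsilon^2}\sum T_{123},\qquad\mathcal A=\frac{L^{4-d}}{\epsilon^2}\sum|T_{123}|,\qquad\mathcal A_\sigma=\frac{L^{4-d}}{\epsilon^2}\sum_{|\Omega|\le\sigma}|T_{123}| .$$

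For $d=4$, $-\epsilon^2\mathcal G$ is the outward energy flux through $|\mathbf k|=\kappa$. The RWIA predicts that $\mathcal G$ equals the collision integral

$$\mathcal K=\pi\sum_{a_2,a_3}\int W\delta(\Omega)\,d\mathbf k_2\Big|_{\mathbf k_1=g\boldsymbol\xi}\ \ (d=2),\qquad \mathcal K=\pi\sum_{a_1,a_2,a_3}\int W\delta(\Omega)\,d\mathbf k_1d\mathbf k_2\ \ (d=4). \tag{5}$$

The integrals run over non-collinear triads, since $M_1=0$ on collinear ones. Appendix C shows that they are finite for almost every cell.

### 3.2 Finding: the approximation has two sharp thresholds

**Theorem 1.** *Let $d=2$ or $4$, and let $L\to\infty$ and $\nu\to0$ subject to (2). The following limits hold in probability over the cell, uniformly over steady states.*

*(a) If $\nu L^d\to\infty$, then $\mathcal G-\mathcal K\to0$. Moreover, $\mathcal A-\mathcal A_\sigma\to0$ whenever $\sigma/\nu\to\infty$.*

*(b) If $\nu L^d\to0$, then $\mathcal A\to0$. If also $\sigma L^d\to0$, then for every $m$ we have $\mathcal A_\sigma\le C_m\mu^m$ with probability tending to one. If in addition $\epsilon^2=o(\nu^3)$, then $\mathcal A_\sigma/\mathcal A\to0$ on those cells for which $W$ is not identically zero on the domain of integration in (5).*

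In case (a), the transfer comes from triads within a few linewidths of resonance and has the predicted value. In case (b), the transfer vanishes on the scale of the kinetic prediction, and what remains is non-resonant. This is a leading-order failure whenever $\mathcal K\neq0$. For an unforced mode, for example, $W=M_1^2n_2n_3\ge0$, so $\mathcal K>0$ as soon as a resonant pair of forced waves couples to it.

The second result concerns the geometry simulated by BT. Their slowness measure, written with moduli in place of real parts, is

$$V_1^2=\frac{\omega_1^2\,\langle|\hat A_1|^2\rangle}{\langle|d\hat A_1/dt|^2\rangle},\qquad\hat A_1=e^{i\omega_1t}A_1 .$$

The slow-amplitude assumption requires $V_1\gg1$.

**Theorem 2.** *Let $L=1$ and $g=\operatorname{diag}(1/10,10)$, which is a box of aspect ratio $100$. Let the forced modes be exactly those with wavevectors $g(i,j)$, $1\le|i|,|j|\le2$, and either sign $a$. Let $\alpha_1$ be an unforced mode whose wavevector is the sum of two non-parallel forced wavevectors. There is a $\sigma_0>0$ such that, as $\nu\to0$ with $\epsilon=o(\nu^2)$, every steady state satisfies*

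$$\sum_{2,3}T_{123}=\epsilon^2\nu\,(H_1+o(1)),\qquad\sum_{2,3:\ |\Omega|<\sigma_0}|T_{123}|=o(\epsilon^2\nu),\qquad V_1^2\to\frac{\omega_1^2H_1}{\gamma_1H_0}.$$

*Here $H_0=\sum M_1^2n_2n_3$ and $H_1=\sum M_1^2n_2n_3\Gamma/\Omega^2$, summed over triads with $M_1n_2n_3\ne0$, are positive and finite.*

For these modes, asymptotically all of the transfer occurs a fixed distance from resonance, and $V_1$ stays bounded however small $\epsilon$ is.

### 3.3 Examining the transfer by a single triad

Let

$$\ell_\nu=\frac{\nu\Gamma}{\nu^2\Gamma^2+\Omega^2}.$$

Lorentzian broadening of this form is familiar from formal closures (Lvov et al., 2012). The following proposition, proved in Appendix B, establishes it for the full equations.

**Proposition 3.** *Assume (2), with $g$ in a compact set. For every $m$ and $\kappa$ there is an $R$ such that every steady state satisfies*

$$T_{123}=\frac{\epsilon^2}{L^4}\left[M_1Q\,\ell_\nu+\frac{O(\mu^2)\,\mathbf 1_{\max|\mathbf k_j|\le R}}{|\nu\Gamma+i\Omega|}\right]+e_{123},\qquad\sum_{|\mathbf k_1|\le\kappa}|e_{123}|\lesssim\frac{\epsilon^2\mu^m}{L^2}. \tag{6}$$

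The weight $M_1Q$ is bounded and compactly supported, because $Q\neq0$ requires two forced members.

### 3.4 Examining the sum over triads

Fix the signs $a_j$ and define angles by $(\cos\theta_j,\sin\theta_j)=a_j\mathbf k_j/|\mathbf k_j|$. The mismatch depends only on $\theta\in\mathbb T^3$:

$$\Omega=F(\theta)=\cos\theta_1+\cos\theta_2+\cos\theta_3 .$$

Deforming the cell acts on all three directions at once, and we write this action as $\theta\mapsto g\theta$. A basis of the Lie algebra of $G$ moves each angle with velocity $1$, $\cos2\theta_j$ or $\sin2\theta_j$. In the corresponding frame on $G$, the gradient of $g\mapsto F(g\theta)$ is $\mathbf h(g\theta)$, where

$$\mathbf h(\theta)=-\sum_j\sin\theta_j\,(1,\cos2\theta_j,\sin2\theta_j).$$

Let $\Sigma=\{F=0\}\subset\mathbb T^3$.

**Lemma 4.**

*(i) $\mathbf h\ne0$ on $\Sigma$, and $\mathbb P(|F(g\theta)|\le\sigma)\le C\sigma$ for all $\theta$ and $\sigma>0$.*

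*(ii) $\Sigma$ is a smooth surface. The map $(F,\mathbf h/|\mathbf h|)$ is a local diffeomorphism at every point of $\Sigma$ outside a closed set $\mathcal B$ of zero area.*

*(iii) $\nabla_{\mathbf k_2}\Omega\ne0$, at fixed $\mathbf k_1$, for every non-collinear triad.*

*Proof.* We have $2\sin\vartheta\cos2\vartheta=\sin3\vartheta-\sin\vartheta$ and $2\sin\vartheta\sin2\vartheta=\cos\vartheta-\cos3\vartheta$. Hence $(F,\mathbf h)$ is an invertible linear image of

$$\mathbf C(\theta)=\sum_j\mathbf c(\theta_j),\qquad\mathbf c(\vartheta)=(\cos\vartheta,\sin\vartheta,\cos3\vartheta,\sin3\vartheta).$$

(i) If $\sum e^{i\theta_j}=0$, the three points form an equilateral triangle, and then $|\sum e^{3i\theta_j}|=3$. So $\mathbf C$ never vanishes, and $|F|+|\mathbf h|\ge c$ by compactness. Where $|F(g\theta)|$ is small it can therefore be used as a coordinate on $G$, uniformly in $\theta$. This gives the bound.

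(ii) At a critical point of $F$ every $\cos\theta_j=\pm1$, so $F\ne0$. Thus $\Sigma$ is an analytic surface.

It is also connected. It consists of eight copies of the hexagon $\{c\in[-1,1]^3:\sum c_j=0\}$, labeled by the signs of $\sin\theta_j$. Two copies that differ in the $j$th sign meet along $c_j=\pm1$.

At a point of $\Sigma$, the stated map is a local diffeomorphism if $\mathbf C,\mathbf c'(\theta_1),\mathbf c'(\theta_2),\mathbf c'(\theta_3)$ are linearly independent. At $(\pi/6,5\pi/6,\pi/2)\in\Sigma$ these vectors are

$$(0,2,0,1),\quad(-\tfrac12,\tfrac{\sqrt3}2,-3,0),\quad(-\tfrac12,-\tfrac{\sqrt3}2,-3,0),\quad(-1,0,3,0),$$

which are independent. Their determinant is therefore a nonzero analytic function on the connected surface $\Sigma$. We take $\mathcal B$ to be its zero set.

(iii) The gradient is $\nabla\omega_2-\nabla\omega_3$. Each $\nabla\omega_j$ is perpendicular to $\mathbf k_j$ and vanishes only when $\mathbf k_j$ is horizontal. For non-parallel $\mathbf k_2,\mathbf k_3$ the difference cannot vanish. ∎

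Part (i) controls how often a triad is close to resonance. Part (ii) says that different triads respond differently to a deformation of the cell, which makes their contributions nearly uncorrelated. Appendix C turns this into the following statement.

**Proposition 5.** *If $L\to\infty$, $\nu\to0$ and $\nu L^d\to\infty$, then, summing over the family,*

$$\mathbb E\Big|L^{-d}\sum W\ell_\nu-\mathcal K\Big|\to0 .$$

*Proof of Theorem 1.* Fix $m\ge2$, and take $R$ from Proposition 3, large enough to contain the support of $W$. Only $O(L^d)$ integer labels give a triad of the family with $\max|\mathbf k_j|\le R$ for some admissible $g$. Applying Lemma 4(i) to each label gives, for these triads,

$$\mathbb E\,L^{-d}\sum\frac1{|\nu\Gamma+i\Omega|}\lesssim\log\frac2\nu,\qquad\mathbb E\,L^{-d}\sum_{|\Omega|>\sigma}\ell_\nu\lesssim\frac\nu\sigma,\qquad\mathbb P(\min|\Omega|\le\sigma)\lesssim\sigma L^d. \tag{7}$$

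By (2), $\mu^2\log(2/\nu)\to0$. The first bound in (7) then shows that both error terms in (6) contribute $o(1)$ to $\mathcal G$ and $\mathcal A$, in probability.

Part (a) now follows from Proposition 5 and the second bound in (7).

For (b), first choose a window with $\nu\ll\sigma\ll L^{-d}$. By the third bound, it contains none of these triads with probability tending to one. By the second, the triads outside it contribute $o(1)$. Hence $\mathcal A\to0$.

For any window with $\sigma L^d\to0$, the third bound shows in the same way that only the terms $e_{123}$ contribute to $\mathcal A_\sigma$. Thus $\mathcal A_\sigma\lesssim\mu^m$ with probability tending to one.

Finally, suppose $W\not\equiv0$ for a given $g$. By Lemma 4(iii) there is an open set on which $|W|\ge c$ and $|\Omega|\ge c$. It contains at least $cL^d$ triads, where $c$ may depend on $g$. Equation (6) gives $\mathcal A\ge c\nu-C\mu^2$. If $\epsilon^2=o(\nu^3)$, then $\mu^2=o(\nu)$, and so $\mathcal A_\sigma/\mathcal A\to0$. ∎

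### 3.5 Examining the box of Bel and Tziperman

*Proof of Theorem 2.* Since $\alpha_1$ is unforced, $M_1Q=M_1^2n_2n_3$. We first show that $\Omega\ne0$ whenever this weight is nonzero.

A forced wavevector has slope $\rho=k_z/k_x$ with $|\rho|\in\{50,100,200\}$. Thus $\omega^{-2}=1+\rho^2$ is one of

$$2501=41\cdot61,\qquad10001=73\cdot137,\qquad40001=13\cdot17\cdot181 .$$

Suppose $\Omega=0$ with $\mathbf k_2,\mathbf k_3$ forced and non-parallel. Each $\omega_j^2$ is rational, so $\omega_1^2=(\omega_2+\omega_3)^2$ makes $\omega_2\omega_3$ rational. No product of two different numbers in the list is a square. Hence $\rho_3=-\rho_2$, and $|\omega_1|$ is either $0$ or $2|\omega_2|$.

* If $\omega_1=0$, then $k_{2x}=-k_{3x}$ and $\omega_2=-\omega_3$. So $s_2=s_3$ and $M_1=0$.
* Otherwise $\mathbf k_1$ has slope $t\rho_2$, where $t=(k_{2x}-k_{3x})/(k_{2x}+k_{3x})\in\{0,\pm\frac13,\pm3\}$. The condition $|\omega_1|=2|\omega_2|$ becomes $(1-4t^2)\rho_2^2=3$. This is impossible, because $\rho_2^2\ge2500$.

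Let $\sigma_0>0$ be the least $|\Omega|$ among the finitely many triads with nonzero weight. At least one such triad exists. Indeed, $s_1+s_2+s_3\ne0$ by the strict triangle inequality, and $s_2\ne s_3$ when $a_2\ne a_3$.

In (6) the errors sum to $O(\epsilon^2\mu^2/\nu)=o(\epsilon^2\nu)$. The first two assertions follow.

By (4), $\langle|A_1|^2\rangle=\epsilon^2(H_1+o(1))/(2\gamma_1)$. By (3),

$$|d\hat A_1/dt|=\Big|-\nu\gamma_1A_1+\frac\epsilon2\sum M_1\bar A_2\bar A_3\Big| .$$

The first term has mean square $O(\nu^2\epsilon^2)$. Appendix B shows that, at large times, the distance between the solution and the linear Gaussian solution has second moment $O(\mu^2)$ and bounded higher moments. Its fourth moment therefore tends to zero, and we may use the Gaussian solution in the second term. Wick's formula gives $\langle|d\hat A_1/dt|^2\rangle=\epsilon^2(H_0+o(1))/2$. Dividing gives the limit of $V_1^2$. ∎

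## 4. Discussion and conclusions

Under (2), Theorem 1 answers the three questions raised by BT. Weakening the nonlinearity does not by itself restore the RWIA. Enlarging a generic domain does. The relevant parameter is $\nu L^d$, the order of the expected number of triads within one linewidth of resonance, and it is enough for this number to grow without bound, however slowly. The resulting conditions are much weaker than the frequency-spacing criterion $\nu L\gg1$.

The two thresholds also affect how tests of the RWIA should be read. When $L^{-4}\ll\nu\ll L^{-2}$, a wavevector chosen in advance will, with probability tending to one, belong to no near-resonant triad with two forced members. Its transfer vanishes on the kinetic scale. In the same steady state, the flux is resonant and has the kinetic value. Failure at a few selected wavevectors therefore does not imply that the kinetic flux is wrong.

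Theorem 2 shows that both effects reported by BT occur in their geometry at arbitrarily weak nonlinearity, with no truncation or sampling error. The modes just outside the forced band are driven off resonance, as bound waves are. Their amplitudes and the time derivatives of those amplitudes are both proportional to $\epsilon$, so reducing $\epsilon$ cannot separate the time scales.

Several limitations remain.

* Condition (2) makes the broadening dissipative. It excludes an inertial range, so the theorems do not describe the amplitudes or the high wavenumbers of BT's runs. We do not prove that nonlinear broadening obeys the same thresholds.
* Our model has white forcing of both fields, equal viscosity and diffusivity, and a linear drag. BT used red forcing of the buoyancy and unequal, anisotropic coefficients.
* Theorem 1 concerns most cell shapes and makes no claim about a prescribed rectangle. It also leaves open the transition at $\nu L^d$ of order one.

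## Appendix A. Derivation of the amplitude equation

Expand the fields as $f=\sum f_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$. The linear terms of (1) are $\dot\zeta_{\mathbf k}=-ik_xb_{\mathbf k}$ and $\dot b_{\mathbf k}=-ik_x\zeta_{\mathbf k}/|\mathbf k|^2$. They give $\dot A_\alpha=-i\omega_\alpha A_\alpha$. For the nonlinear terms,

$$\{\psi,f\}_{\mathbf k}=\sum_{\mathbf p+\mathbf q=\mathbf k}\frac{\mathbf p\times\mathbf q}{|\mathbf p|^2}\zeta_{\mathbf p}f_{\mathbf q},\qquad\zeta_{\mathbf p}=|\mathbf p|\sum_aA_{a,\mathbf p},\qquad b_{\mathbf q}=\sum_aaA_{a,\mathbf q}.$$

Taking $\mathbf k=-\mathbf k_1$, the nonlinear contribution to $d\bar A_1/dt$ is

$$\frac\epsilon2\sum_{2,3}\frac{\mathbf k_2\times\mathbf k_3}{|\mathbf k_2|}\left(\frac{|\mathbf k_3|}{|\mathbf k_1|}+a_1a_3\right)A_2A_3 .$$

Symmetrizing in $2,3$ and conjugating gives (3). The coefficient has the known form (Ripa, 1981; Shavit et al., 2024). The bound $|M_1|\le2|\mathbf k_1|$ follows from

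$$|\mathbf k_2\times\mathbf k_3|\le|\mathbf k_1|\min(|\mathbf k_2|,|\mathbf k_3|),\qquad|s_3^2-s_2^2+s_1(s_3-s_2)|\le4|\mathbf k_1|\max(|\mathbf k_2|,|\mathbf k_3|).$$

## Appendix B. Proof of Proposition 3

Let $U=(u,w,b)$ and $\|U\|^2=\sum|A_\alpha|^2$. The equation has the form

$$dU+[\mathcal LU+\nu(1-\Delta)U+\epsilon B(U,U)]\,dt=\text{noise}.$$

Here $\mathcal L$ is skew-adjoint, and $B(U,U')$ is the advection of $U'$ by the velocity of $U$, with the pressure projected out. In particular, $(B(U,U'),U')=0$.

There are $O(L^2)$ forced modes, so for integers $p\geq1$ Itô's formula gives

$$d\|U\|^{2p}\le\nu\left(-2p\|U\|^{2p}+C_p\|U\|^{2p-2}\right)dt+\text{martingale increment}.$$

Hence every steady state satisfies $\langle\|U\|^{2p}\rangle\le C_p$.

### B.1 A stationary expansion

Let $Z^0$ be the stationary Gaussian solution for $\epsilon=0$. Then $\langle|Z^0_\alpha|^2\rangle=n_\alpha L^{-2}$, and

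$$|\langle Z^0_\alpha(t)Z^0_{\alpha'}(t')\rangle|\lesssim L^{-2}\,\mathbf 1_{\alpha'=-\alpha}. \tag{B-1}$$

Put $N^0=0$, and for $j\ge1$ define

$$N^j_1=\frac12\sum_{j'+j''=j-1}\ \sum_{2,3}M_1\bar Z_2^{j'}\bar Z_3^{j''},\qquad Z_1^j(t)=\int_{-\infty}^te^{-(i\omega_1+\nu\gamma_1)(t-t')}N_1^j(t')\,dt' .$$

Fix a large $J$ and let $Z=\sum_{j\le J}\epsilon^jZ^j$. All wavevectors involved lie in a ball of radius $R=R(J)$, where the coefficients $M$ are bounded.

On iteration, $Z^j_\alpha$ becomes a sum of boundedly many terms. Each term is a product of $j+1$ factors $Z^0$, summed over forced modes whose wavevectors add up to that of $\alpha$. It is integrated over $j$ times against a kernel of total mass $O(\nu^{-j})$. The same description holds for $N^j_\alpha$, with mass $O(\nu^{-(j-1)})$.

We evaluate averages by Wick's formula. By (B-1), each pair contributes $O(L^{-2})$ and carries one wavevector with $O(L^2)$ possible values. This has two consequences.

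First, in physical space the wavevector sums are unconstrained. For even $p$ and any fixed derivative $\partial$,

$$\langle|\partial Z^j(\mathbf x,t)|^p\rangle\lesssim\nu^{-jp}. \tag{B-2}$$

Sobolev's inequality on unit disks, summed over the $O(L^2)$ disks that cover the cell, gives for even $p\ge4$

$$\langle\sup_{\mathbf x}|\nabla Z|^p\rangle\lesssim L^2. \tag{B-3}$$

Second, consider a triad, and let $j=j_1+j_2+j_3$. Then

$$|\langle N_1^{j_1}Z_2^{j_2}Z_3^{j_3}\rangle|\lesssim L^{-4}\nu^{-(j-1)}. \tag{B-4}$$

To see this, note that a factor paired only with itself would have zero wavevector, which is excluded. The pairs therefore connect all three factors. Choose two pairs that form a spanning tree. Their wavevectors are determined by the remaining ones and by $\mathbf k_1,\mathbf k_2,\mathbf k_3$. Two sums of size $L^2$ are lost, which proves (B-4). The average vanishes for even $j$, since it then contains an odd number of Gaussian factors.

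No two modes in a triad are opposite, so there is no Itô correction in the equation for the triple product. Stationarity gives

$$(\nu\Gamma+i\Omega)\langle Z_1^{j_1}Z_2^{j_2}Z_3^{j_3}\rangle=\langle N_1^{j_1}Z_2^{j_2}Z_3^{j_3}\rangle+\langle Z_1^{j_1}N_2^{j_2}Z_3^{j_3}\rangle+\langle Z_1^{j_1}Z_2^{j_2}N_3^{j_3}\rangle .$$

For $j=1$, Wick's formula gives $\langle N_1^1Z_2^0Z_3^0\rangle=L^{-4}M_1n_2n_3$, together with its cyclic permutations. For $j\ge3$ we use (B-4) and $\epsilon^j\nu^{-(j-1)}\le\epsilon\mu^2$. Therefore

$$\langle Z_1Z_2Z_3\rangle=\frac{\epsilon}{L^4}\,\frac{Q+O(\mu^2)}{\nu\Gamma+i\Omega}. \tag{B-5}$$

The average is zero unless all $|\mathbf k_j|\le R$. Multiplying its real part by $\epsilon M_1$ gives the bracketed terms in (6).

### B.2 Comparison with the full solution

Start $U$ from the given steady state, independently of the noise, and drive $U$ and $Z$ with the same noise. The difference $Y=U-Z$ satisfies

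$$\partial_tY+\mathcal LY+\nu(1-\Delta)Y+\epsilon B(U,Y)+\epsilon B(Y,Z)=-\mathcal R,$$

$$\mathcal R=\sum_{\substack{j,j'\le J\\ j+j'\ge J}}\epsilon^{j+j'+1}B(Z^j,Z^{j'}).$$

By (B-2), $\langle\|\mathcal R\|^2\rangle\lesssim\nu^2\mu^{2J+2}$. All moments of $\|Y\|$ are bounded, because those of $\|U\|$ and $\|Z\|$ are.

Let $D=C\sup|\nabla Z|$, with $C$ chosen so that $|(B(Y,Z),Y)|\le D\|Y\|^2$. Set $p=2J+2$. Since $2\epsilon D\le\nu+\nu(2\mu D)^p$, the energy estimate gives

$$\frac d{dt}\|Y\|^2\le-\frac\nu2\|Y\|^2+\nu(2\mu D)^p\|Y\|^2+\frac2\nu\|\mathcal R\|^2 .$$

By Cauchy–Schwarz and (B-3), the middle term has average $O(\nu L\mu^p)$. Gronwall's inequality yields

$$\limsup_{t\to\infty}\langle\|Y(t)\|^2\rangle\lesssim L\mu^{2J+2}.$$

Set $e_{123}=\epsilon M_1\operatorname{Re}\left(\langle A_1A_2A_3\rangle-\langle Z_1Z_2Z_3\rangle\right)$, which does not depend on time. There are $O(L^2)$ modes with $|\mathbf k_1|\le\kappa$. For each of them, apply Cauchy–Schwarz to the sum over $2,3$ and let $t\to\infty$. This gives

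$$\sum_{|\mathbf k_1|\le\kappa}|e_{123}|\lesssim\epsilon L^2\limsup_{t\to\infty}\big\langle\|Y\|(\|U\|+\|Z\|)^2\big\rangle\lesssim\epsilon L^{5/2}\mu^{J+1}=\frac{\epsilon^2}{L^2}\,\frac{L^{9/2}\mu^J}{\nu}.$$

By (2), both $L$ and $1/\nu$ are at most $\mu^{-1/\eta}$. Taking $J\ge m+6/\eta$ completes the proof. ∎

## Appendix C. Proof of Proposition 5

Fix the signs $a_j$. Represent a triad by $x=(\mathbf k_1,\mathbf k_2)=gy\in\mathbb R^4$, where $g$ acts on both vectors. The label $y$ ranges over $L^{-1}\mathbb Z^4$ if $d=4$, and over $\{\boldsymbol\xi_L\}\times L^{-1}\mathbb Z^2$ if $d=2$. Labels with a zero wavevector are omitted.

For a general weight $f$, put

$$S[f](g)=L^{-d}\sum_yf(gy)\,\ell_\nu(gy).$$

Let $I[f](g)$ be the corresponding term of (5), with $f$ in place of $W$. We must show that $\mathbb E|S[W]-I[W]|\to0$.

### C.1 The mean, and removal of degenerate triads

Let $f$ be continuous with compact support, and set $\Phi_\nu(y)=\mathbb E[f(gy)\ell_\nu(gy)]$. By Lemma 4(i), these functions are uniformly bounded. They are also supported in a fixed ball.

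Using $\Omega$ as a coordinate on $G$ near its zero set shows that

$$\Phi_\nu(y)\to\Phi_0(y)=\pi\,\mathbb E[f(gy)\,\delta(\Omega(gy))].$$

The convergence is locally uniform where all three wavevectors are nonzero, and the limit is continuous there. Since $\mathbb ES[f]=L^{-d}\sum_y\Phi_\nu(y)$ is a Riemann sum,

$$\mathbb ES[f]\to\int\Phi_0\,dy=\mathbb EI[f]=:\mathfrak m[f]. \tag{C-1}$$

The integral is over the $d$ free coordinates of $y$. The middle equality is the coarea form of Fubini's theorem, justified by Lemma 4(i) and (iii), followed by a change of variables with $\det g=1$. In particular, $\mathfrak m$ is a locally finite measure, and $\mathcal K$ is finite for almost every cell.

Let $\mathcal N\subset\mathbb R^4$ be the closed set consisting of:

* collinear triads, including those with a zero wavevector;
* triads with $\theta\in\mathcal B$;
* triads with $|\mathbf k_1|=\kappa$, if $d=4$.

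Each part has $\mathfrak m$-measure zero. The first is excluded from the integrals (5).

For the second, let $y$ be non-collinear. Its angles are distinct modulo $\pi$, so the three vectors $(1,\cos2\theta_j,\sin2\theta_j)$ are independent. Hence $g\mapsto g\theta(y)$ is a local diffeomorphism. The measure defining $\Phi_0(y)$ is then absolutely continuous with respect to area on $\Sigma$, and gives $\mathcal B$ no mass.

For the third, $\mathfrak m$ is homogeneous under dilations when $d=4$. If this set had positive measure, so would its uncountably many disjoint dilates, which is impossible.

The weight $W$ is bounded, compactly supported, and continuous off $\mathcal N$. We can therefore choose $f\in C_c^\infty(\mathbb R^4\setminus\mathcal N)$ and a continuous, compactly supported $f_*\ge|W-f|$ with $\mathfrak m[f_*]$ arbitrarily small. By (C-1),

$$\limsup\mathbb E|S[W]-S[f]|\le\mathfrak m[f_*],\qquad\mathbb E|I[W]-I[f]|\le\mathfrak m[f_*].$$

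It suffices to treat such smooth $f$.

Apply a partition of unity. A piece supported away from $\Omega=0$ has $S=O(\nu)$ and $I=0$. By Lemma 4(ii), we may assume that each remaining piece has its angles in a neighborhood on which $\mathbf h\ne0$ and $(F,\mathbf h/|\mathbf h|)$ is bi-Lipschitz. On that neighborhood, for $u,u'\in[\frac12,2]$,

$$|F(\theta)-F(\theta')|+|u\mathbf h(\theta)-u'\mathbf h(\theta')|\gtrsim|\theta-\theta'|+|u-u'|. \tag{C-2}$$

### C.2 Counting pairs of triads with nearly the same directions

The labels that contribute to $S[f]$ lie in a fixed compact set of non-collinear triads. Let $\mathcal P(r)$ be the number of pairs of such labels with $\varrho:=|\theta(y)-\theta(y')|\le r$. We claim that

$$L^{-2d}\,\mathcal P(r)\lesssim r^{3/2}+L^{-d}. \tag{C-3}$$

A triangle is determined by the directions of its sides and its size. Indeed, if the $\mathbf k_j$ are non-collinear and sum to zero, then $\sum c_j\mathbf k_j=0$ forces $c_1=c_2=c_3$. The map $y\mapsto(\theta(y),|y|)$ is thus an injective immersion, and is bi-Lipschitz on compact sets. It follows that $|y'-ty|\lesssim\varrho$, where $t=|y'|/|y|$. We may assume $r\le1$.

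If $d=2$, the first wavevectors of $y$ and $y'$ coincide, so $t=1+O(r)$ and $|y-y'|\lesssim r$. Hence $\mathcal P(r)\lesssim L^2(1+L^2r^2)$, which implies (C-3).

If $d=4$, there are three ranges.

1. For $r\ge1/L$, the label $y'$ lies in a tube of radius $O(r)$ around a bounded segment. Thus $\mathcal P(r)\lesssim L^8r^3$.
2. For $c/L^2\le r\le1/L$, monotonicity gives $\mathcal P(r)\lesssim L^5\lesssim L^8r^{3/2}$.
3. For $r<c/L^2$, all three directions coincide, since non-parallel integer vectors of length $O(L)$ make an angle of at least $c/L^2$. So $y'$ is proportional to $y$. There are $O((L/j)^4)$ labels for which the entries of $Ly$ have greatest common divisor $j$, and each has $O(j)$ such partners. Thus $\mathcal P(r)\lesssim\sum_jj(L/j)^4\lesssim L^4$.

This proves (C-3).

### C.3 The fluctuations

Write

$$\ell_\nu=\operatorname{Re}\int_0^\infty e^{-\tau(\nu\Gamma+i\Omega)}\,d\tau .$$

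Let $\chi_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi(u)=\chi_0(u)-\chi_0(2u)$. For a large fixed $\lambda_0$, insert the partition

$$1=\chi_0(\tau/\lambda_0)+\sum_{\lambda=2\lambda_0,4\lambda_0,\dots}\chi(\tau/\lambda).$$

This gives $S[f]=S_{\rm low}+\operatorname{Re}\sum_\lambda S_\lambda$, with

$$S_\lambda(g)=L^{-d}\sum_yf(gy)\,\lambda\int\chi(u)\,e^{-\lambda u(\nu\Gamma(gy)+i\Omega(gy))}\,du .$$

For fixed $\lambda_0$, the term $S_{\rm low}$ is an ordinary Riemann sum. It converges, uniformly in $g$, to the integral of $f$ against

$$\tfrac12\int_{\mathbb R}\chi_0(|\tau|/\lambda_0)\,e^{-i\tau\Omega}\,d\tau .$$

As $\lambda_0\to\infty$, this kernel tends to $\pi\delta(\Omega)$. By Lemma 4(iii), the integral then tends uniformly to $I[f]$.

It remains to bound the $S_\lambda$. Expand $\mathbb E|S_\lambda|^2$ as a sum over pairs $y,y'$, with angles $\theta,\theta'$ and integration variables $u$ and $u'=u+v$. For fixed $v$, each term is an integral over $(g,u)$ with oscillating factor $e^{-i\lambda\Psi}$, where

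$$\Psi=uF(g\theta)-(u+v)F(g\theta').$$

The amplitude is smooth and compactly supported. Since $\Gamma\ge3$ and $u,u'\ge\frac12$, the amplitude and its derivatives are $O(e^{-\nu\lambda})$.

The gradient of the phase in $(g,u)$ is

$$\big(u\mathbf h(g\theta)-(u+v)\mathbf h(g\theta'),\ F(g\theta)-F(g\theta')\big).$$

The action of $g$ on angles is uniformly bi-Lipschitz. By (C-2), the gradient therefore has size at least $c(\varrho+|v|)$ on the support of the amplitude. Every derivative of $\Psi$ in $(g,u)$ is $O(\varrho+|v|)$. Three integrations by parts bound the integral by

$$Ce^{-\nu\lambda}\big(1+\lambda(\varrho+|v|)\big)^{-3}.$$

Now integrate over $v$, and sum over dyadic ranges of $\lambda\varrho$ using (C-3):

$$\mathbb E|S_\lambda|^2\lesssim\lambda e^{-\nu\lambda}L^{-2d}\sum_{y,y'}(1+\lambda\varrho)^{-2}\lesssim e^{-\nu\lambda}\left(\lambda^{-1/2}+\lambda L^{-d}\right).$$

Summing the square roots over dyadic $\lambda$ gives

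$$\Big(\mathbb E\Big|\sum_\lambda S_\lambda\Big|^2\Big)^{1/2}\lesssim\lambda_0^{-1/4}+(\nu L^d)^{-1/2}.$$

Take first the limit in the proposition and then $\lambda_0\to\infty$. This proves $\mathbb E|S[f]-I[f]|\to0$. Section C.1 extends the conclusion to $W$, and summing over the signs $a_j$ completes the proof. ∎
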